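\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand\bI{\mathbf{I}}
\DeclareMathOperator{\Em}{Em}

\title{Consecutive Patterns of Length 4 in Inversion Sequences:\\
A Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Auli and Elizalde showed that the 75 consecutive patterns of length 4 in
inversion sequences form 55 Wilf classes, and that these are also the
super-strong Wilf classes. We give a short, self-contained proof. All the
equivalences come from one bijection, based on the fact that the running maximum
of a word decides whether it is an inversion sequence. A single identity for
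first occurrences separates the classes, replacing a computer enumeration by
small counts that can be checked by hand. It also shows that sequences of length
at most 11 distinguish the classes, whereas those of length at most 10 do not.
\end{abstract}

\section{Introduction}

Write $\bI_n$ for the set of \emph{inversion sequences} of length $n$, that is,
the $n!$ words $e_1\dots e_n$ with $e_i\in\{0,\dots,i-1\}$. Pattern avoidance in
these words goes back to Corteel, Martinez, Savage and Weselcouch~\cite{CMSW}
and to Mansour and Shattuck~\cite{MS}. Consecutive patterns were introduced in
this setting by Auli and Elizalde~\cite{AE}, whose classification of the
patterns of length 4 is the subject of this paper.

A \emph{pattern} is a word $p=p_1\dots p_r$ whose set of letters is
$\{0,1,\dots,d\}$ for some $d$. A \emph{copy} of $p$ is a word
\[
x(p)=x_{p_1}x_{p_2}\dots x_{p_r},\qquad
\text{where } 0\le x_0<x_1<\dots<x_d \text{ are integers},
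\]
and $p$ is called the \emph{reduction} of this word. All our patterns are
consecutive, so we omit the customary underlining.

\begin{defin}
The pattern $p$ \emph{occurs} in $e\in\bI_n$ in position $i$ if
$e_i\dots e_{i+r-1}$ is a copy of $p$. We write $\Em(p,e)$ for the set of such
positions, and $\bI_n(p)=\{e\in\bI_n:\Em(p,e)=\emptyset\}$.
\end{defin}

\begin{exa}
If $e=010204647$, then $\Em(0102,e)=\{1,3,6\}$. The three copies are $0102$,
$0204$ and $4647$.
\end{exa}

\begin{defin}
Patterns $p$ and $q$ are \emph{Wilf equivalent} if $|\bI_n(p)|=|\bI_n(q)|$ for
every $n$. They are \emph{strongly Wilf equivalent} if the numbers $|\Em(p,e)|$
and $|\Em(q,e)|$ are equidistributed over every $\bI_n$, and
\emph{super-strongly Wilf equivalent} if the sets $\Em(p,e)$ and $\Em(q,e)$ are.
\end{defin}

Each of these three relations implies the ones before it.

\section{Summary of Results}

We give a new proof of the following result, which is \cite[Theorem~2.2]{AE}.

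\begin{thm}[Auli and Elizalde]\label{thm:main}
Patterns in the same item of the following list are super-strongly Wilf
equivalent. No other two distinct patterns of length $4$ are Wilf equivalent.
\begin{center}\upshape
\begin{tabular}{rl@{\qquad\qquad}rl}
(i)   & $0102,\ 0112$        & (viii) & $1000,\ 1110$\\
(ii)  & $0021,\ 0121$        & (ix)   & $1001,\ 1011,\ 1101$\\
(iii) & $1002,\ 1012,\ 1102$ & (x)    & $2100,\ 2210$\\
(iv)  & $0100,\ 0110$        & (xi)   & $2001,\ 2011,\ 2101,\ 2201$\\
(v)   & $2013,\ 2103$        & (xii)  & $2012,\ 2102$\\
(vi)  & $1200,\ 1210,\ 1220$ & (xiii) & $2010,\ 2110,\ 2120$\\
(vii) & $0211,\ 0221$        & (xiv)  & $3012,\ 3102$
\end{tabular}
\end{center}
\end{thm}

The proof in \cite[Section~4]{AE} first characterizes, by a system of
inequalities, when an occurrence $x(p)$ can always be changed into $x(q)$. It
then treats the equivalences in three groups, according to how the patterns
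overlap themselves and each other, and it excludes further equivalences by a
brute force computation. For ten of the items it gives a direct bijection, which
also shows that the joint distribution of $\Em(p,e)$ and $\Em(q,e)$ is
symmetric. Ferreri~\cite{F} later found direct bijections for the other four. We
do not pursue these refinements.

We keep three ideas from~\cite{AE}: changing $x(p)$ into $x(q)$, grouping
positions into blocks, and inclusion-exclusion over prescribed positions. The
last two are in the tradition of the cluster method of Goulden and
Jackson~\cite{GJ}. The simplification is to replace the characterization of
valid changes by a comparison of running maxima, and to apply it to a whole
block, regarded as one long pattern. A single bijection then covers all fourteen
items.

To show that the list is complete, we count first occurrences by appending a
copy of $p$ to a sequence that avoids $p$, as Guibas and Odlyzko~\cite{GO} do
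for fixed strings. We know of no earlier proof of completeness that can be
checked by hand. Ours also repairs a small gap: the computation reported
in~\cite{AE} covers the first ten terms of each sequence $|\bI_n(p)|$, but the
sequences for $3012$ and $3201$ first differ at $n=11$
(Corollary~\ref{cor:eleven}).

Section~\ref{sec:equiv} proves the equivalences, and Section~\ref{sec:inequiv}
proves that there are no others. No result of~\cite{AE} is used.

\section{Equivalences Proved via Running Maxima}\label{sec:equiv}

Call $0000$, $0123$ and $3210$ the \emph{monotone} patterns. Comparing the
entries shared by two occurrences of a pattern $p$ of length 4 gives two facts.
\begin{itemize}
\item[(A)] If $p$ occurs in positions $i$ and $i+1$, then $p$ is monotone.
\item[(B)] If $p$ occurs in positions $i$ and $i+2$, then $p_1p_2$ and $p_3p_4$
have the same reduction.
\end{itemize}

\begin{defin}
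A word $y_1\dots y_r$ of nonnegative integers \emph{fits} in position $i$ if
$y_l\le i+l-2$ for all $l$, that is, if it may serve as $e_i\dots e_{i+r-1}$ in
an inversion sequence. Its \emph{running maximum} is the word whose $l$th letter
is $\max(y_1,\dots,y_l)$.
\end{defin}

\begin{lem}\label{lem:max}
Let $P$ and $Q$ be patterns with the same running maximum and the same last
letter, or let $\{P,Q\}=\{0021,0121\}$. Then, for every $x$, the copies $x(P)$
and $x(Q)$ have the same first entry and the same last entry, and they fit in
the same positions.
\end{lem}

\begin{proof}
The two patterns have the same first, last and largest letters. The bounds
$i+l-2$ increase with $l$, so a word fits in position $i$ exactly when its
running maximum does. If $P$ and $Q$ have the same running maximum, then so do
$x(P)$ and $x(Q)$. Finally, each of $x_0x_0x_2x_1$ and $x_0x_1x_2x_1$ fits in
position $i$ exactly when $x_2\le i+1$.
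\end{proof}

\begin{prop}\label{prop:equiv}
Patterns $p$ and $q$ in the same item of Theorem~\ref{thm:main} are
super-strongly Wilf equivalent.
\end{prop}

\begin{proof}
By inclusion-exclusion, it is enough to give, for every $n$ and every
$S\subseteq\{1,\dots,n-3\}$, a bijection
\begin{equation}\label{eq:bij}
\{e\in\bI_n:\Em(p,e)\supseteq S\}\longrightarrow
\{e\in\bI_n:\Em(q,e)\supseteq S\}.
\end{equation}
By (A), both sets are empty if two elements of $S$ differ by 1. Otherwise, split
$S$ into \emph{blocks}, the maximal progressions $i,i+2,\dots,i+2k-2$ contained
in $S$. Such a block covers the segment $e_i\dots e_{i+2k+1}$, and the segments
of different blocks share at most an end entry. Outside items (i) and (xiii),
fact (B) shows that both sets are empty unless every block has $k=1$, so in
those items we assume this.

We claim that $p$ occurs in all positions of a block if and only if its segment
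is a copy of one particular pattern $p^{(k)}$, and that $p^{(k)}$ and $q^{(k)}$
satisfy the hypothesis of Lemma~\ref{lem:max}. For $k=1$ we have $p^{(1)}=p$,
and the hypothesis can be read off the list. In items (i) and (xiii), write the
segment as $y_0z_0y_1z_1\dots y_kz_k$. The $k$ occurrences amount to
\begin{align*}
0102:&\quad y_0=y_1=\dots=y_k<z_0<z_1<\dots<z_k,\\
0112:&\quad y_0<z_0=y_1<z_1=y_2<\dots<z_{k-1}=y_k<z_k,\\[2pt]
2010:&\quad y_0>y_1>\dots>y_k>z_0=z_1=\dots=z_k,\\
2110:&\quad y_0>z_0=y_1>z_1=y_2>\dots>z_{k-1}=y_k>z_k,\\
2120:&\quad y_0=y_1=\dots=y_k>z_0>z_1>\dots>z_k.
\end{align*}
Each line defines one pattern on the letters $0,\dots,k+1$. The first two end in
$k+1$ and have running maximum $0\,1\,1\,2\,2\dots k\,k\,(k+1)$. The last three
end in $0$ and have constant running maximum $k+1$. This proves the claim.

Now replace each segment $x(p^{(k)})$ by $x(q^{(k)})$. By Lemma~\ref{lem:max},
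the end entries do not change, so the replacements do not interfere with each
other, and the result is an inversion sequence. This defines the
map~\eqref{eq:bij}, and exchanging $p$ and $q$ gives its inverse.
\end{proof}

\begin{exa}
Take $p=0102$, $q=0112$, $S=\{1,3,6\}$ and $e=010204647$. The segments $010204$
and $4647$ become $011224$ and $4667$, so $e$ is sent to $011224667$.
\end{exa}

\section{Inequivalences Proved via First Occurrences}\label{sec:inequiv}

The list in Theorem~\ref{thm:main} divides the 75 patterns of length 4 into 55
classes, counting each unlisted pattern as a class. It remains to tell these
classes apart.

\subsection{Counting first occurrences}

Fix a pattern $p$ of length 4 with largest letter $d$. For $t\ge1$, the number
of $e\in\bI_{t+3}$ with $\Em(p,e)=\{t\}$ is
\[
b_t=(t+3)\,|\bI_{t+2}(p)|-|\bI_{t+3}(p)|,
\]
so it depends only on the Wilf class of $p$. Among the words that fit in
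position $i$ and both begin and end with a copy of $p$, let $w_i$, $u_i$ and
$v_i$ count those of length 4, 6 and 7, respectively. Let $s$ be the least $i$
with $w_i>0$, and put
\[
D_j=j\,u_{j+1}+v_j.
\]

\begin{lem}\label{lem:first}
If $p$ is not monotone, then $b_t=0$ for $t<s$, and
\[
b_s=(s-1)!\,w_s,\qquad b_{s+1}=s!\,w_{s+1},\qquad
b_{s+2}=(s+1)!\,w_{s+2}-(s-1)!\,u_s.
\]
Moreover, for $j=s$, and also for $j=s+1$ when $u_s=0$,
\[
b_{j+3}=|\bI_{j+2}(p)|\,w_{j+3}-(j-1)!\,D_j.
\]
\end{lem}

\begin{proof}
Let $t\le s+3$, or let $t=s+4$ and $u_s=0$. Since $|\bI_n(p)|=n!$ for
$0\le n\le s+2$, all the formulas are cases of
\[
b_t=|\bI_{t-1}(p)|\,w_t-(t-3)!\,u_{t-2}-(t-4)!\,v_{t-3},
\]
where a term containing $u_i$ or $v_i$ with $i<s$ is omitted. The first product
counts the $e\in\bI_{t+3}$ with an occurrence in position $t$ and none in
positions up to $t-4$. By (A), those not counted by $b_t$ have an occurrence in
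exactly one of the positions $t-2$ and $t-3$.

The two subtracted terms count all $e\in\bI_{t+3}$ with occurrences in positions
$t-2,t$ and in positions $t-3,t$, respectively. None of these has an occurrence
in a position up to $t-4$. This is clear if $t-4<s$. If $t-4=s$, an occurrence
in position $s$ excludes one in position $s+1$ by (A), and one in position $s+2$
because $u_s=0$.
\end{proof}

\subsection{The non-monotone patterns}

Table~\ref{tab:w} contains one pattern from each of the 52 non-monotone classes;
each item of Theorem~\ref{thm:main} is represented by its first member. A copy
$x(p)$ fits in position $i$ when $x_{p_l}\le i+l-2$ for $1\le l\le4$. The second
column lists these inequalities without the redundant ones. In particular,
patterns in the same row have the same $w_i$ for all $i$. The last columns are
obtained by counting the solutions $0\le x_0<\dots<x_d$.

\begin{table}[htb]
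\centering\small
\begin{tabular}{llccc}
\hline
Patterns & $x(p)$ fits in position $i$ & $s$ & $w_s$ & $w_{s+1}$\\
\hline
$0111,\ 0100,\ 0101^*$ & $x_1\le i$ & 1&1&3\\
$0122,\ 0021,\ 0120$ & $x_2\le i+1$ & 1&1&4\\
$0010,\ 0011^*$ & $x_0\le i-1,\ x_1\le i+1$ & 1&2&5\\
$0102$ & $x_1\le i,\ x_2\le i+2$ & 1&2&7\\
$0001$ & $x_0\le i-1,\ x_1\le i+2$ & 1&3&7\\
$0012$ & $x_0\le i-1,\ x_2\le i+2$ & 1&3&9\\
\hline
$1000,\ 1001,\ 1100,\ 1010^*$ & $x_1\le i-1$ & 2&1&3\\
$1200,\ 0212,\ 0211,\ 1201,\ 0201,\ 1202,\ 0210$ & $x_2\le i$ & 2&1&4\\
$1230,\ 0132,\ 0231,\ 1032^*$ & $x_3\le i+1$ & 2&1&5\\
$1120,\ 1022,\ 1020,\ 1021$ & $x_1\le i-1,\ x_2\le i+1$ & 2&2&7\\
$1203,\ 0213^*$ & $x_2\le i,\ x_3\le i+2$ & 2&2&9\\
$1002$ & $x_1\le i-1,\ x_2\le i+2$ & 2&3&10\\
$1023$ & $x_1\le i-1,\ x_3\le i+2$ & 2&3&12\\
\hline
$2100,\ 2001,\ 2012,\ 2010,\ 2021$ & $x_2\le i-1$ & 3&1&4\\
$2310,\ 2301,\ 1320,\ 0312,\ 0321,\ 1302$ & $x_3\le i$ & 3&1&5\\
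$2130,\ 2031^*$ & $x_2\le i-1,\ x_3\le i+1$ & 3&2&9\\
$2013$ & $x_2\le i-1,\ x_3\le i+2$ & 3&3&13\\
\hline
$3201,\ 3012,\ 3021,\ 3120$ & $x_3\le i-1$ & 4&1&5\\
\hline
\end{tabular}
\caption{The non-monotone classes. A starred pattern is the only one in its row
with $u_s>0$.}\label{tab:w}
\end{table}

\begin{table}[htb]
\centering\footnotesize
\setlength{\tabcolsep}{5pt}
\begin{tabular}{lclll}
\hline
Patterns & $j$ & $u_{j+1}$ & $v_j$ & $D_j$\\
\hline
$0111,0100$ & 1 & $0,0$ & $3,4$ & $3,4$\\
$0122,0021,0120$ & 1 & $0,0,0$ & $3,6,10$ & $3,6,10$\\
$1000,1001,1100$ & 2 & $0,0,1$ & $0,1,0$ & $0,1,2$\\
$1200,0212,0211,1201,0201,1202,0210$ & 3 & $0,5,0,5,5,5,0$
  & $5,15,32,26,32,35,55$ & $5,30,32,41,47,50,55$\\
$1230,0132,0231$ & 2 & $0,0,0$ & $0,4,10$ & $0,4,10$\\
$2100,2001,2012,2010,2021$ & 4 & $0,0,0,5,5$ & $0,2,10,0,2$ & $0,2,10,20,22$\\
$2310,2301,1320,0312,0321,1302$ & 4 & $0,1,0,1,0,8$
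  & $0,10,15,32,80,94$ & $0,14,15,36,80,126$\\
$3201,3012,3021,3120$ & 5 & $0,0,1,8$ & $0,3,0,0$ & $0,3,5,40$\\
\hline
$1120,1022,1020,1021$ & 2 & $0,0,19,19$ & $0,17,0,10$ & $0,17,38,48$\\
\hline
\end{tabular}
\caption{Unstarred patterns that share a row of Table~\ref{tab:w}. Values are
listed in the order of the patterns.}\label{tab:D}
\end{table}

\begin{prop}\label{prop:nonmonotone}
No two patterns in Table~\ref{tab:w} are Wilf equivalent.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:first}, Wilf equivalent patterns have the same triple
$(s,w_s,w_{s+1})$. They therefore lie in the same row, and so have the same
$w_i$ for all $i$. By the lemma again, they have the same $u_s$, the same $D_s$
and, if $u_s=0$, the same $D_{s+1}$. The value of $u_s$ separates each starred
pattern from the rest of its row, and the last column of Table~\ref{tab:D}
separates the other patterns. We now justify that table and the stars.

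\emph{The first eight rows of Table~\ref{tab:D}.} Here a copy fits in position
$i$ exactly when $x_d\le d+i-s$. Put $m=d+j-s$. Choosing the entry $z$ shared by
the two copies, and then the values below and above $z$ in each copy, gives
\[
v_j=\sum_{z=p_4}^{p_4+j-s}\binom{z}{p_4}\binom{m-z}{d-p_4}
\binom{z}{p_1}\binom{m+3-z}{d-p_1},
\]
a sum of at most two terms. By (B), all $u_i$ vanish except for the twelve
patterns below. Next to each are the possible reductions of a word of length 6
that begins and ends with a copy of it.
\[
\begin{array}{llll}
1100:\ 221100\quad & 0201:\ 030201\quad & 0212:\ 031323\quad & 1201:\ 231201\\
1202:\ 231303 & 2010:\ 302010 & 2021:\ 303132 & 0312:\ 051423\\
2301:\ 452301 & \multicolumn{3}{l}{1302:\ 241302,\ 251403,\ 351402}\\
3021:\ 504132 & \multicolumn{3}{l}{3120:\ 423120,\ 524130,\ 534120}
\end{array}
\]
In each reduction the largest letter first appears in the same place as in $p$,
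which is the first or second place. Hence its copies also fit in position $i$
exactly when their largest entry is at most $d+i-s$. A reduction with $k$
distinct letters thus contributes $\binom{d+1+i-s}{k}$ to $u_i$. This gives the
listed values of $u_{j+1}$. Since $k>d+1$, it also gives $u_s=0$, as required in
the rows with $j=s+1$.

\emph{The last row of Table~\ref{tab:D}.} The copies that fit in position 2 have
$x_0=0$, $x_1=1$ and $x_2\in\{2,3\}$. For $z\le3$, there are $z(6-z)$ copies
that begin with $z$ and fit in position 5. Thus $v_2$ equals $0$, $5+5$ or $8+9$
according as $p_4$ is $0$, $1$ or $2$. For $1120$ and $1022$, fact (B) gives
$u_3=0$. For $1020$ and $1021$, the words of length 6 are the copies of $102030$
and $102132$, respectively. Both fit in position 3 exactly when $x_1\le2$,
$x_2\le4$ and $x_3\le6$, so $u_3=(4+3+2)+2(3+2)=19$.

\emph{The stars.} The inversion sequences
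\[
010101,\quad 001122,\quad 0101010,\quad 0103254,\quad 0021324,\quad 00203142
\]
show that $u_s>0$ for the six starred patterns, in order. The other patterns in
their rows have $u_s=0$. This was shown above except for $0010$, $1203$ and
$2130$. For $0010$ it follows from (B). For $1203$ and $2130$, a copy that fits
in position $s$ has a $0$ among its last two entries, and a copy beginning with
these two entries would need a negative entry.
\end{proof}

\begin{exa}
For $p=1302$ we have $d=s=3$ and $j=m=4$. Then $v_4=2\cdot20+3\cdot18=94$ and
$u_5=\binom65+2\binom66=8$, so $D_4=4\cdot8+94=126$.
\end{exa}

\subsection{The patterns $0000$, $0123$ and $3210$}

\begin{prop}\label{prop:monotone}
No monotone pattern is Wilf equivalent to another monotone pattern or to a
pattern in Table~\ref{tab:w}.
\end{prop}

\begin{proof}
For $0000$ we have $(b_1,b_2)=(1,1)$, where $b_2$ counts $01111$. For $0123$ we
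have $(b_1,b_2)=(1,4)$, where $b_2$ counts the words $00x_1x_2x_3$ with
$0<x_1<x_2<x_3\le4$. For $3210$ the first nonzero $b_t$ is $b_4$. By
Lemma~\ref{lem:first}, it only remains to compare $0123$ with the second row of
Table~\ref{tab:w}, and $3210$ with the last row. Both rows have $u_s=0$.

In the second row, $b_3=2\binom53=20$. For $0123$, the number $b_3$ counts the
words $0e_2x_0x_1x_2x_3$ with $0\le x_0\le e_2\le1$ and $x_0<x_1<x_2<x_3\le5$,
so $b_3=2\binom53+\binom43=24$.

In the last row, $b_6=5!\binom64$. This is also the number of $e\in\bI_9$ in
which $3210$ occurs in position 6. One of them, $000043210$, has an earlier
occurrence, so $b_6$ is smaller for $3210$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:equiv} gives the listed equivalences. By
Propositions~\ref{prop:nonmonotone} and~\ref{prop:monotone}, the representatives
of the 55 resulting classes are pairwise not Wilf equivalent.
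\end{proof}

\subsection{A note regarding $3012$ and $3201$}

\begin{cor}\label{cor:eleven}
Patterns $p$ and $q$ of length $4$ are Wilf equivalent if and only if
$|\bI_n(p)|=|\bI_n(q)|$ for all $n\le11$. The bound $11$ cannot be lowered.
\end{cor}

\begin{proof}
The proofs above use only the numbers $b_t$ with $t\le8$ and $|\bI_{j+2}(p)|$
with $j\le5$, and these are determined by $|\bI_n(p)|$ for $n\le11$.

The patterns $3012$ and $3201$ have the same $w_i$. Both have $s=4$, and $u_i=0$
for all $i$ by (B). Both have $v_4=0$, since the only copy that fits in position
4 is the pattern itself, whose last entry is too small to begin another copy. By
Lemma~\ref{lem:first}, they have the same $b_t$ for $t\le7$, and hence
$|\bI_n(3012)|=|\bI_n(3201)|$ for $n\le10$. Their values of $D_5$ are $3$ and
$0$, so
\[
|\bI_{11}(3012)|-|\bI_{11}(3201)|=4!\cdot3=72.\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

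\bibitem{AE}
J.~S. Auli and S.~Elizalde.
Consecutive patterns in inversion sequences.
\emph{Discrete Math. Theor. Comput. Sci.} 21(2) (2019), \#6. arXiv:1904.02694.

\bibitem{CMSW}
S.~Corteel, M.~A. Martinez, C.~D. Savage and M.~Weselcouch.
Patterns in inversion sequences~I.
\emph{Discrete Math. Theor. Comput. Sci.} 18(2) (2016), \#2.

\bibitem{F}
M.~Ferreri.
Bijections for generalized Wilf equivalences.
\emph{Enumer. Comb. Appl.} 5(2) (2025), \#S2R15. arXiv:2410.22432.

\bibitem{GJ}
I.~P. Goulden and D.~M. Jackson.
An inversion theorem for cluster decompositions of sequences with distinguished
subsequences.
\emph{J. London Math. Soc. (2)} 20 (1979), 567--576.

\bibitem{GO}
L.~J. Guibas and A.~M. Odlyzko.
String overlaps, pattern matching, and nontransitive games.
\emph{J. Combin. Theory Ser. A} 30 (1981), 183--208.

\bibitem{MS}
T.~Mansour and M.~Shattuck.
Pattern avoidance in inversion sequences.
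\emph{Pure Math. Appl.} 25 (2015), 157--176.

\end{thebibliography}

\end{document}
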